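# Exact spectral laws for the hollowing of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a Bose-Einstein condensate becomes hollow, its breathing frequencies dip and its surface modes rearrange. Both signatures are known from numerical and heuristic studies. We derive their asymptotic laws from the full Bogoliubov equations, including quantum pressure. In a trap of arbitrary shape, all but finitely many modes converge to a nonzero threshold set by the curvature of the potential barrier. For spherical bubble traps, we obtain the depth, the inverse-square-logarithmic shape and the rounding scale of the breathing dip. Its two sides are related by the universal amplitude ratio $e^{\pi}$. We also find the complete surface spectrum of the new cavity, which has $\lceil \ell/2\rceil$ levels at angular momentum $\ell$.

---

A condensate changes topology when its chemical potential falls below a local maximum of the trap and a cavity opens. Ultracold bubbles have been made in orbit [1], and condensate shells have been made on Earth with two atomic species [2,3]. Since the cavity is surrounded by atoms, collective oscillations are a convenient way to detect it.

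Padavić, Sun, Lannert and Vishveshwara [4] proposed two such signatures from numerical solutions of the hydrodynamic equation [5]: a dip in the breathing frequencies and a jump in the surface spectrum. Sun *et al.* [6] treated further spherical traps and argued variationally that quadratic depletion concentrates the modes at the center. A related minimum has been measured in a mixture [7], and the static transition has been studied for dipolar gases [8]. The recent survey [9] notes that the transition point requires going beyond the Thomas-Fermi approximation. Rigorous treatments of that approximation [10,11] assume a nonzero force everywhere on the boundary of the cloud, which fails at hollowing. To our knowledge, no formula for the shape of the dip or its dependence on atom number has been given.

Here we determine both signatures in the limit of a large condensate. Near the transition, the sound speed grows linearly with distance $r$ from the barrier, so the fluid is a uniform waveguide in the coordinate $\ln r$. The bottom of the dip is the cutoff of this waveguide, and the surface modes are states bound to its ends. This mechanism is familiar from inverse-square potentials [12] and waves in sharp or blunted cusps [13]. The main work is to control the ends, where hydrodynamics fails.

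We measure lengths in units of the cloud radius $R$, frequencies in units of a trap frequency $\omega_0$, and energies in units of $m\omega_0^2R^2$. Put $\varepsilon=\hbar/(\sqrt2\,m\omega_0R^2)$ and $A=\mu-V$. The Gross-Pitaevskii ground state $\psi>0$ solves

$$-\varepsilon^2\nabla^2\psi+(n-A)\psi=0,\qquad n=\psi^2, \tag{1}$$

with the coupling constant absorbed in $n$. Let $L_-=-\varepsilon^2\nabla^2+n-A$ and $L_+=L_-+2n$. The squared Bogoliubov frequencies $\lambda=\omega^2$ are the eigenvalues of $L_+L_-/(2\varepsilon^2)$. They are the min-max values of $E/M$, where

$$E[\theta]=\int n|\nabla\theta|^2,\qquad M[\theta]=2\langle\psi\theta,L_+^{-1}\psi\theta\rangle . \tag{2}$$

The number $\mathcal N(\lambda)$ of modes below $\lambda$ is therefore the index of $E-\lambda M$, that is, its number of negative directions.

We take $V$ smooth and confining, with a local maximum at the origin, and define

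$$\delta=A(0),\qquad \rho=(|\delta|+\varepsilon)^{1/2},\qquad \Lambda=\ln(1/\rho). \tag{3}$$

The cloud is filled for $\delta>0$ and hollow for $\delta<0$. We assume that $A=A_0+O(\rho^2)$ in $C^3$ on a neighborhood of the compact set $\{A_0\ge0\}$, and that $A\le-c$ outside it. The critical profile obeys

$$A_0=Q+O(r^3),\qquad Q=\tfrac12\sum_{i=1}^3\kappa_i^2x_i^2,\qquad\kappa_i>0,$$

and $\nabla A_0\ne0$ at its other zeros. Anisotropy and gravity are allowed. For spherical traps we write $Q=ar^2$ with $a=\kappa^2/2$, and take $\{A_0>0\}=\{0<r<1\}$.

Throughout, $\lambda$ stays in a fixed bounded range, and $c,C$ are positive constants independent of $\delta$ and $\varepsilon$. Uniform bounds need only be proved along sequences for which $\rho\to0$ and $\delta/\varepsilon$ has a limit in $[-\infty,\infty]$. We use the maximum principle, Harnack's inequality [14] and Sturm oscillation theory [15].

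## Reduction to hydrodynamics

We first enclose the Bogoliubov problem between two hydrodynamic problems.

*Density.* Let $h=\varepsilon+(\varepsilon|\nabla A|)^{2/3}$ and $A_+=\max(A,0)$. On a fixed neighborhood of the cloud, for any fixed $C_0$,

$$|n-A_+|\le Ch,\qquad n\ge c(A_++h)\ \text{ where }A\ge-C_0h. \tag{4}$$

To prove this, take the ball of radius $d=\varepsilon/\sqrt{h(x)}$ about $x$, on which $A$ varies by $O(h)$. Let $\phi$ be its lowest Dirichlet mode, with $\phi(x)=1$. Then $t\phi$ is a subsolution of (1) whenever $t^2\le\inf A-\pi^2h$. Raising $t$ from zero gives $n(x)\ge\inf A-\pi^2h$. Also, $u=n-\sup A_+$ obeys $\varepsilon^2\nabla^2u\ge2u^2$ where it is positive. The Keller-Osserman barrier $12\varepsilon^2d^2/(d^2-|x'-x|^2)^2$ then gives $u(x)\le12h$.

The second bound follows from the first unless $|A(x)|\le Ch$. In that case $x$ is near the regular boundary, or near the origin, where $A$ is uniformly convex. A step of length $Td$ up the gradient raises $A$ by at least $cTh(x)$, while $h$ grows by at most a factor $CT^{2/3}$. For large fixed $T$, the endpoint has $n\ge h(x)$. Harnack's inequality gives $n(x)\ge ch(x)$.

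*Surfaces.* We always treat the outer boundary as a surface. If $\delta/\varepsilon\to-\infty$, we also treat the inner boundary, using the units $x/\rho$, $A/\rho^2$, $\varepsilon/\rho^2$. This rescaling preserves (1) and $E/M$, and the new $\varepsilon$ still tends to zero.

At each surface, fix a small $\tau_0$ and put $\tau=\varepsilon^{1/3}$. Let $X$ be the part of $\{A<\tau\}$ containing that surface and the empty region beyond it. Let $\mathcal C=\{\tau<A<\tau_0\}$ be the adjacent collar. The bulk $\mathcal B$ is the complement of the sets $X$.

Choose a cutoff $\zeta$ in $X$ that rises from 0 to 1 across $Z=\{0>A>-\varepsilon^{2/3}\}$. Since $L_-\ge-A$, and $\varepsilon^2|\nabla\zeta|^2\le Cn$ by (4), any $u$ satisfies

$$\int|A|\zeta^2nu^2\le\varepsilon^2\!\int n|\nabla(\zeta u)|^2\le2\varepsilon^2\!\int_Xn|\nabla u|^2+C\!\int_Zn^2u^2. \tag{5}$$

Now $\langle\psi u,L_+\psi u\rangle=\varepsilon^2\int n|\nabla u|^2+2\int n^2u^2$. A small fixed multiple of (5) thus gives $L_+\ge W$, where $W\ge n$ on $Z$, $W\ge c|A|$ beyond $Z$, and $W=2n$ elsewhere. Hence $M[\theta]\le\int(2n/W)\theta^2$. By (5) with $u=\theta$, the part beyond $Z$ is at most $C\varepsilon^{2/3}\int_Xn|\nabla\theta|^2+C\int_Z\theta^2$.

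Along a gradient line of $A$, for $-\varepsilon^{2/3}<A<\tau_0/2$, Eq. (4) and the Cauchy-Schwarz inequality give

$$\theta^2\le C\big|\ln(\varepsilon^{2/3}+|A|)\big|\int_A^{\tau_0}n|\nabla\theta|^2dA'+C\int_{\tau_0/2}^{\tau_0}\theta^2dA'. \tag{6}$$

Integrating over $-\varepsilon^{2/3}<A<\tau$ bounds the whole contribution of $X$ to $M$ by $o(1)\big(\int_{X\cup\mathcal C}n|\nabla\theta|^2+\int_{\mathcal C}\theta^2\big)$. Therefore $\mathcal N(\lambda)$ is at most the index of

$$\int_{\mathcal B}\big(p|\nabla\theta|^2-\lambda w\theta^2\big) \tag{7}$$

with free boundary conditions. Here $p=n$ and $w=1$, apart from factors $1+o(1)$ on the collars.

*Trial functions.* Completing the square in (2) gives, for every $u$,

$$M[\theta]\ge\int(2n\theta u-n^2u^2)-\frac{\varepsilon^2}{2}\int n|\nabla u|^2. \tag{8}$$

Put $\eta=\rho/(\rho+r)+r$. We call $T\rho<r<1/T$ the waveguide, with $T$ large and fixed. There $n/Q$ and $A/Q$ equal $1+O(\eta)$. For $\theta$ supported in it, the choice $u=\theta/A$ gives

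$$M[\theta]\ge\int\theta^2-C\int\eta\,(r^2|\nabla\theta|^2+\theta^2). \tag{9}$$

In a spherical trap, trial functions $\theta=D(r)Y_{\ell m}$ can also reach a surface. Continue $D$ as a constant into $X$ and cut it off over a fixed distance. Take $u=\theta/A$, cut off between $A=2\tau$ and $A=\tau$. By (4) and (6), the resulting errors in $E$ and in (8) are $O(\tau|\ln\varepsilon|+\varepsilon^2\tau^{-3})$ times $\int_{\mathcal C}(n|\nabla\theta|^2+\theta^2)$. Elsewhere in $\mathcal B$ the relative errors are $O\big([\varepsilon/(\rho+r)^2]^{2/3}\big)$.

Let $\mathcal N_\ell$ count the modes at fixed $\ell,m$. We have obtained two comparisons.

- If $\varepsilon/|\delta|\to0$, then $\mathcal N_\ell$ lies between the indices of two forms (7), both with $p/A=1+o(1)\eta$ and $w=1+o(1)\eta$.
- If $\delta/\varepsilon$ is bounded, then $\mathcal N_\ell$ is at least the index of a form (7) on $r>T\rho$ with $D(T\rho)=0$, in which $p/A$ and $w$ equal $1+O(\rho/r)+o(1)r$.

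## Accumulation of modes in general traps

Let $q=Q/r^2$. Define channel wave numbers $k_j(\lambda)$ by the following eigenvalue problem on the unit sphere:

$$-\nabla_S\cdot(q\nabla_S\chi_j)+\big(\tfrac94q-\lambda\big)\chi_j=-k_j^2\,q\chi_j. \tag{10}$$

**Result 1.** *Uniformly for small $\delta$ and $\varepsilon$,*

$$\mathcal N(\lambda)=\frac{\Lambda}{\pi}\sum_{k_j^2>0}k_j(\lambda)+O(1). \tag{11}$$

*The sum is nonzero exactly when $\lambda$ exceeds a threshold $\omega_c^2$, which satisfies*

$$\frac98\Big(\frac{\kappa_1+\kappa_2+\kappa_3}{3}\Big)^2\le\omega_c^2\le\frac98\,\frac{\kappa_1^2+\kappa_2^2+\kappa_3^2}{3}. \tag{12}$$

Only a bounded number of modes therefore lie below $\omega_c$, and every mode of sufficiently large fixed order converges to $\omega_c$.

To prove this, set $t=\ln r$ and $\theta=r^{-3/2}\sum_jf_j(t)\chi_j$, with the $\chi_j$ orthonormal for the weight $q$. On the waveguide,

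$$\int(Q|\nabla\theta|^2-\lambda\theta^2)=\sum_j\Big\{\int(f_j'^2-k_j^2f_j^2)\,dt-\tfrac32\big[f_j^2\big]_{\rm ends}\Big\}. \tag{13}$$

The errors in (7) and (9) are bounded by $C\sum_j\int\eta\,[f_j'^2+(1+|k_j^2|)f_j^2]\,dt$, so the comparison forms are also diagonal in $j$. Dirichlet conditions at the ends give a lower count. Cutting (7) at the ends gives an upper count.

The two pieces cut off have bounded index. Indeed, (6) absorbs $\int\theta^2$ over a sufficiently thin fixed strip at each surface. After rescaling the inner piece, what remains has uniformly regular geometry and, by (4), coefficients bounded above and below.

For large $T$, all but a bounded number of channels are positive. In each of the others, boundary conditions change the index by at most two. Let $s$ be the distance in $t$ from the nearer end. The channel equation, written for $f$ and its flux $g$, is

$$\partial_s(f,g)=(g,-k^2f)+O(e^{-s})(f,g).$$

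For $k\ge0$, define $\alpha(s)$ and $\beta(s)$ by $f=\alpha\cos ks+\beta k^{-1}\sin ks$ and $g=\beta\cos ks-k\alpha\sin ks$. Then

$$|\partial_s(\alpha,\beta)|\le C(1+s)^2e^{-s}|(\alpha,\beta)|,\qquad \arg(g+ikf)=ks+\arg(\beta+ik\alpha). \tag{14}$$

The vector $(\alpha,\beta)$ turns through a bounded angle, and $\beta+ik\alpha$ lies in the same quadrant as $\beta+i\alpha$. A solution thus has $k\Lambda/\pi+O(1)$ zeros, uniformly in $k$. Channels with $k^2\le0$ contribute $O(1)$, by comparison with $k=1/\Lambda$. This proves (11).

By (10), $\omega_c^2=\min\int q(|\nabla_S\chi|^2+\frac94\chi^2)/\int\chi^2$. Taking $\chi=1$ gives the upper bound in (12). By (13), $\omega_c^2$ is also the infimum of $\int Q|\nabla\theta|^2/\int\theta^2$ over compactly supported $\theta$. The lower bound then follows from Hardy's argument:

$$\sum_i\kappa_i\int\theta^2=-2\int\theta\sum_i\kappa_ix_i\partial_i\theta\le2\Big(\int\theta^2\Big)^{1/2}\Big(\int2Q|\nabla\theta|^2\Big)^{1/2}.$$

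## Splitting of surface modes

From now on the trap is spherical. The threshold at angular momentum $\ell$ is

$$\lambda_\ell=a\big[\tfrac94+\ell(\ell+1)\big].$$

We define the *outer levels* as the eigenvalues of $-\nabla\cdot A_0\nabla$ below $\lambda_\ell$ in this sector, with $D$ bounded at $r=1$. They are finite in number, because (14) allows only finitely many zeros at $k=0$.

**Result 2.** *Let $\delta\to0$ with $\varepsilon/|\delta|\to0$. On the filled side, the squared frequencies that stay separated below $\lambda_\ell$ converge to the outer levels. On the hollow side, they converge to the outer levels together with the $\lceil\ell/2\rceil$ cavity levels*

$$\omega^2=\kappa^2\big[\ell+1+\nu(2\ell-1-2\nu)\big],\qquad \nu=0,\dots,\lceil\ell/2\rceil-1. \tag{15}$$

*Every other mode of fixed order has $\omega^2\to\lambda_\ell$.*

We first solve the limiting inner problems, with $r$ in units of $\sqrt{|\delta|/a}$. On the filled side $A=a(r^2+1)>Q$, so (13) excludes levels below $\lambda_\ell$.

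On the hollow side $A=a(r^2-1)$. Put $\gamma^2=(\lambda_\ell-\lambda)/a$ and $b_\pm=(\ell+\frac32\pm\gamma)/2$. The solution bounded at $r=1$ is

$$D=r^\ell\,{}_2F_1(b_+,b_-;1;1-r^2).$$

Its non-normalizable part $r^{-3/2+\gamma}$ has coefficient $\Gamma(\gamma)/[\Gamma(b_+)\Gamma(1-b_-)]$ [16]. This vanishes exactly when $\gamma=\ell-\frac12-2\nu>0$, which gives (15).

Now fix $\lambda<\lambda_\ell$ different from all these levels. For large $T$, the waveguide part of either comparison form is positive, apart from the end terms in (13). The index therefore lies between the total indices of the two end pieces with $f=0$ and with $g=0$ at the cuts. Here $f=r^{3/2}D$ and $g=(p/Q)(\partial_tf-\frac32f)+\frac32f$, with the sign of $g$ reversed at the outer end.

The solution with free boundary condition at $A=\tau$ converges to the bounded solution of the limiting equation. This follows from its Volterra equation, whose kernel is bounded because $p$ grows at least linearly from the surface. Since $\lambda$ is not a level, the limiting $f$ grows like $e^{\gamma s}$. For large $T$ it has no zeros beyond the cut, and $fg>0$ there. Both boundary conditions then give an index equal to its number of zeros, which is the number of levels below $\lambda$.

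Finally, trial functions in the waveguide give arbitrarily many modes below any $\lambda>\lambda_\ell$. This completes the proof.

## Softening of breathing modes

Let $\omega_\nu$, $\nu\ge1$, be the nonzero $\ell=0$ frequencies. We assume

$$A_0(r)\ge ar^2(1-r^2)\qquad(0<r<1), \tag{16}$$

which we verify for bubble traps below.

**Result 3.** *For each fixed $\nu$, uniformly for small $\delta$ and $\varepsilon$,*

$$\boxed{\ \omega_\nu^2=\kappa^2\left[\frac98+\frac{2\pi^2\nu^2}{\mathcal L_\nu^2}\right],\qquad \mathcal L_\nu=\ln\frac1{|\delta|+\varepsilon}+O(1).\ } \tag{17}$$

*If also $\varepsilon/|\delta|\to0$, then $\mathcal L_\nu=\ln(\delta_*/|\delta|)+o(1)$. The constant $\delta_*$ is independent of $\nu$, and*

$$\delta_*^{\rm hollow}/\delta_*^{\rm filled}=e^{\pi}. \tag{18}$$

*Quantization.* Consider the limiting solution from each end at the threshold $\lambda=9a/4$. By (14), $(\alpha,\beta)$ converges to a nonzero vector. We call the end *nonresonant* if the limit has $\beta\neq0$. In that case

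$$D_{\rm in}\sim r^{-3/2}\ln(r/r_-),\qquad D_{\rm out}\sim r^{-3/2}\ln(r_+/r),$$

up to constant factors, with $r_-$ of order $\rho$ and $r_+$ of order one. Let $z_\mp$ be the numbers of zeros of these solutions.

Take $\lambda=a(\frac94+k^2)$ with $k\Lambda$ in a compact subset of $(0,\infty)$. The Cauchy data at fixed $s$ converge to those of the threshold solution, and (14) controls larger $s$ uniformly. If both ends are nonresonant, each phase at the midpoint is $z_\mp\pi+k[s+\alpha/\beta+o(1)]$. Their sum is

$$(z_-+z_+)\pi+k\,[\ln(r_+/r_-)+o(1)]. \tag{19}$$

By Sturm theory, the index is the number of positive multiples of $\pi$ below this sum. The zero-frequency phase mode is included in the count. Equation (17) will therefore follow if, for both comparison forms, the ends are nonresonant with $z_+=1$ and $z_-=0$.

We use the following Wronskian test. Suppose that $-(bu')'=Uu$ and $-(bv')'>Uv$, with $b,v>0$. Suppose also that $u>0$ near one endpoint and that $b(vu'-uv')$ vanishes there. Since $[bv^2(u/v)']'>0$ while $u>0$, the ratio $u/v$ increases away from that endpoint. It eventually grows at least like $\int dr/(bv^2)$.

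*Outer end.* Normalize $D(1)=1$ and put $J=r^2A_0D'$. Then $J(1)=0$, $J>0$ just inside the surface, and

$$-(J'/r^2)'=\frac{9a}{4r^2A_0}J.$$

For $v=r^{3/2}(1-r^2)$ we have $-(v'/r^2)'=\frac94r^{-5/2}+\frac74r^{-1/2}$, so (16) allows the test. It gives $J>0$ throughout, and $J\ge cr^{3/2}\ln(1/r)$ near zero. Hence $D$ is monotone and tends to $-\infty$ like $r^{-3/2}\ln r$. The outer end is nonresonant, with $z_+=1$.

*Inner end for $\varepsilon/|\delta|\to0$.* With $x=ar^2/|\delta|$, the threshold solutions are

$$D_{\rm filled}={}_2F_1\big(\tfrac34,\tfrac34;\tfrac32;-x\big),\qquad D_{\rm hollow}={}_2F_1\big(\tfrac34,\tfrac34;1;1-x\big).$$

Both are positive by Euler's integral. As $x\to\infty$ [16],

$${}_2F_1(b,b;c;-x)\propto x^{-b}\big[\ln x+2\psi_0(1)-\psi_0(b)-\psi_0(c-b)+o(1)\big],$$

where $\psi_0$ is the digamma function. Since $\psi_0(1)-\psi_0(\frac34)=3\ln2-\frac\pi2$ and $\psi_0(1)-\psi_0(\frac14)=3\ln2+\frac\pi2$,

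$$r_-^2=\frac{e^\pi\delta}{64a}\ \text{ (filled)},\qquad r_-^2=\frac{|\delta|}{64a}\ \text{ (hollow)}. \tag{20}$$

Both comparison forms have these limits. Thus $\mathcal L_\nu=2\ln(r_+/r_-)+o(1)$, which proves (18), with $\delta_*^{\rm hollow}=64ar_+^2$.

*Inner end for bounded $\delta/\varepsilon$.* In the lower count, the solution starts from $(f,g)=(0,1)$ at $r=T\rho$. For large $T$, Eq. (14) keeps $\beta$ close to 1. This end is therefore nonresonant and has no interior zero.

For the upper count, use the length unit $(\varepsilon^2/a)^{1/4}$ and the energy unit $\varepsilon\sqrt a$, and measure $\lambda$ in units of $a$. By (4) and elliptic estimates, a subsequence of ground states converges locally in $C^2$ to a positive radial solution of

$$\nabla^2\Psi=(\Psi^2-r^2+\sigma)\Psi,\qquad \Psi-\sqrt{r^2-\sigma}\to0\quad(r\to\infty), \tag{21}$$

where $\sigma=-\lim\delta/(\varepsilon\sqrt a)$. We now write $n=\Psi^2$.

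If $\sigma<0$, the function $\sqrt{r^2-\sigma}$ is subharmonic, and the maximum principle gives $n\ge r^2-\sigma>r^2$. Apply the test to $J=-r^2nD'$ and $v=r^{3/2}$, starting at the origin. Then $J$ increases, so $D=4J'/(9r^2)>0$. Also $J/r^{3/2}$ is unbounded, so $\beta\ne0$.

It remains to treat $\sigma\ge0$, where quantum pressure partly fills the cavity.

## Analysis of the quantum core

We must show that the core neither binds a breathing mode nor resonates at threshold, for any $\sigma\ge0$. Let $y=r^2$, let primes denote $\partial_y$, and set

$$P=2\Psi'/\Psi,\qquad K=4\Psi''/\Psi .$$

Equation (21) and its derivative give

$$n=y-\sigma+yK+3P,\qquad 2P'=K-P^2,\qquad yK'+\tfrac52K=\tfrac32P^2+nP-1. \tag{22}$$

We first need the behavior at infinity. With $A=r^2-\sigma$, the function $\sqrt A+\nabla^2\sqrt A/(2A)$ solves (21) up to $O(r^{-5})$. Its difference from $\Psi$ tends to zero and obeys a linear equation with potential asymptotic to $2r^2$. The maximum principle bounds this difference by $O(r^{-7})$. The equation then bounds its first two radial derivatives by $O(r^{-6})$ and $O(r^{-5})$. Hence

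$$P=(y-\sigma)^{-1}+O(y^{-3}),\qquad K=O(y^{-2}),\qquad nP=1+O(y^{-2}). \tag{23}$$

We claim five inequalities for all $y\ge0$:

$$\text{(a) }P>0,\qquad\text{(b) }1+K>\tfrac65P,\qquad\text{(c) }K>-\tfrac1{19},$$

$$\text{(d) }H\equiv(y+4)P-1>0,\qquad\text{(e) }K\ge-\tfrac3{19}H.$$

By (23), each extremum used below is attained.

(a) At a nonpositive minimum of $P$, including one at $y=0$, we have $K\ge P^2$ and $yK'\ge0$. This contradicts the last equation in (22).

(b) For $F=1+K-\frac65P$, Eq. (22) gives

$$yF'+\big(\tfrac52+\tfrac35y\big)F=\tfrac32(1-P)^2+nP+\tfrac35y\big(1-\tfrac65P+P^2\big)>0.$$

Integrating from $y=0$ gives $F>0$.

(c) Differentiating (22) gives

$$yK''+\tfrac72K'=\tfrac32P(K-P^2)+\tfrac12n(K+P^2).$$

At a negative minimum of $K$, the left side is nonnegative and $yK'=0$. With $\xi=P/n$, it follows that

$$|K|\le nP\,\frac{\xi(1-3\xi)}{1+3\xi}<\frac{nP}{17},$$

because $51\xi^2-14\xi+1>0$. Equation (22) also gives $nP<1-\frac52|K|$. Thus $|K|<1/19$.

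(d) Put $S=1/P$, so that $S'=(1-K/P^2)/2$. Suppose that the maximum of $S-y$ is at least 4. At an interior maximum, $K=-P^2$ and $K'\ge2P^3$. At $y=0$, $K\ge-P^2$. In both cases (22) gives $S-4P\le n\le y+3P$. Then $S-y\le7P\le7/4$, a contradiction.

(e) Put $G=K+\frac3{19}H$. Equation (22) gives

$$yG''+\big(\tfrac72+yP\big)G'=\big(\tfrac n2-P\big)G+\tfrac32nP^2-P+\tfrac3{19}\Big[\tfrac n2+\tfrac52P+yK-\tfrac12(y+4)(1-K)\Big].$$

At a negative minimum of $G$, the left side is nonnegative. There, (c) and (d) imply $K<0$, $G>-\frac1{19}$ and $(y+4)P<\frac43$. Consequently $n\le y+3P$ and $nP<\frac43-3P$, and the square bracket is at most $4P-2$. The right side is then less than

$$\tfrac{32}{19}P-\tfrac92P^2-\tfrac6{19}<\tfrac29-\tfrac6{19}<0,$$

a contradiction.

*An improved comparison problem.* Differentiating (21) yields $L_+(\Psi P)=2(1+K)\Psi$. This identity will let us replace $w=1$ in the core by

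$$w=\frac{nP}{1+K}. \tag{24}$$

We first check this weight with the Wronskian test, using $v=y^{-1/4}(2y+3)^{-1/2}$. Direct differentiation gives $-\nabla\cdot(n\nabla v)=nP\,B(S)\,v$, where

$$B(S)=\frac{6y+3}{2y+3}+S\,\frac{9+60y-12y^2}{4y(2y+3)^2}.$$

We need $(1+K)B>\frac94$. The function $B$ is affine in $S$, with $B(0)>0$. With $\Pi=4y(2y+3)^2$,

$$\begin{aligned}
\Pi\,\big[B(\tfrac54)-\tfrac{19}8\big]&=10y^3-33y^2+\tfrac{51}2y+\tfrac{45}4,\\
\Pi\,\big[B(\tfrac34(y+4))-\tfrac{19}8\big]&=y^3-9y^2+\tfrac{549}4y+27,\\
\Pi\,\big[B(y+4)-\tfrac94\big]&=204y+36.
\end{aligned}$$

All three are positive for $y\ge0$; the first has its minimum, $8.36$, at $y=1.7$. By (d) we have $S<y+4$, which leaves three cases.

- If $S\le\frac54$, then $B\ge\frac{19}{10}S$, and (b) gives $(1+K)B>\frac{57}{25}>\frac94$.
- If $\frac54\le S\le\frac34(y+4)$, then $B>\frac{19}8$, and (c) gives $(1+K)B>\frac94$.
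- If $S=(1-\xi)(y+4)$ with $0<\xi\le\frac14$, then $B>\frac94+\frac\xi2$. By (e), $1+K\ge1-\frac4{19}\xi$, and the product again exceeds $\frac94$.

The test applies with $b=r^2n$. Since $bv^2$ is of order $r$ at infinity, the regular threshold solution for the weight (24) is positive and has $\beta>0$.

It remains to use (24) in the actual trap. Choose a smooth $\Theta>0$ equal to $P$ for $y\le Y$ and constant for $y\ge2Y$. In between, let it be of order $Y^{-1}$, with first and second derivatives $O(Y^{-2})$ and $O(Y^{-3})$. For the actual rescaled density,

$$\int_{y<2Y}n|\nabla u|^2\ge-\int\frac{\nabla\cdot(n\nabla\Theta)}{\Theta}\,u^2 .$$

This uses only gradient energy in the core, so it can be combined with (5) at the outer surface. It replaces $W=2n$ by $W=2n-\nabla\cdot(n\nabla\Theta)/(n\Theta)$ in the derivation of (7).

The limiting weight $2n/W$ equals (24) for $y\le Y$. Beyond $Y$ it is $1+O(y^{-2})$, uniformly in $Y$. By (14), positivity of the threshold solution and $\beta>0$ persist for a sufficiently large fixed $Y$. The inner end is thus nonresonant with $z_-=0$, which completes the proof of Result 3.

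## Application to bubble-trap geometries

In our units, the bubble trap [17] is $V=\sqrt{(r^2-\Delta)^2/4+\Omega^2}$, with $\Omega>0$ and $\mu=V(1)$. It hollows at $\Delta=\frac12$, where

$$A_0=ar^2(1-r^2)\,\frac{2V(0)}{V(0)+V(r)},\qquad a=\frac1{8V(0)}. \tag{25}$$

Since $V(r)\le V(0)$ inside the cloud, condition (16) holds for every $\Omega$. For the choice $\Omega=\Delta$ of Ref. [4], $\kappa^2=\omega_0^2/\sqrt5$, and every breathing frequency converges to

$$\omega_c=\frac{3\,\omega_0}{2\sqrt2\;5^{1/4}}\approx0.709\,\omega_0 .$$

For the lowest mode, this is 68% below the harmonic-trap value $\sqrt5\,\omega_0$.

Equation (17) places the bottom of the dip at $|\mu-V(0)|=O(\hbar\kappa)$. At fixed $\omega_0$, scattering length and dimensionless trap shape, $\varepsilon\propto N^{-2/5}$ for $N$ atoms. Hence

$$\omega_{\nu,\min}^2=\kappa^2\left[\frac98+\frac{25\pi^2\nu^2}{2\ln^2N}+O(\ln^{-3}N)\right]. \tag{26}$$

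This slow convergence is consistent with the distinct minima found in Ref. [4] for Gross-Pitaevskii densities.

Result 2 also refines the pairing of inner and outer surface modes, which Ref. [4] derived from the planar theory [18]. For the quartic profile $ar^2(1-r^2)$, the lowest outer mode is $D=r^b$ with $\omega^2=b\kappa^2$, where $b=\sqrt{\ell(\ell+1)+25/4}-5/2$. For $\Omega=\Delta$, the last factor in (25) lies between 1 and $1.056$. At $\ell=20$, the min-max principle therefore puts the lowest outer level between $18.1\kappa^2$ and $19.2\kappa^2$. The lowest cavity level is $21\kappa^2$. Just after hollowing, the two frequencies thus differ by more than 4%.

In summary, the barrier curvature alone fixes the threshold, the leading shape of the breathing dip and the cavity spectrum. The accumulation of modes at the threshold survives both quantum pressure and the loss of spherical symmetry. These are asymptotic statements about a single condensate with contact interactions. We have not computed the $O(1)$ term in (17) for $|\delta|\sim\varepsilon$. Because $\Lambda$ grows slowly, that term is needed for quantitative predictions at present atom numbers.
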